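# Ordinal Implementation by Iterated Dominance: Clones and Vetoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study virtual implementation in iteratively undominated strategies when one finite stochastic mechanism, without transfers, must work for every cardinal representation of the agents' rankings. On any domain of strict rankings, and with two or more agents, an efficient social choice function is implementable if and only if it is clone independent and veto consistent. The characterization also holds for rationalizability. Instant runoff can be implemented with arbitrarily small error, while the Borda and plurality rules in general cannot be implemented with any error below one half.

## 1 Introduction

Börgers (1995) showed that, once the domain contains the unanimous states, finite deterministic mechanisms implement only dictatorships in iteratively undominated strategies. Two results show that lotteries help. Abreu and Matsushima (1992) virtually implement essentially every social choice function (SCF), but their planner knows a finite list of possible preferences over lotteries. Xiong (2025) considers *ordinal* problems, in which one mechanism must work for all utility functions consistent with the rankings. He exactly implements some non-dictatorial SCFs on domains consisting of the unanimous states and one further state, and he asks for a characterization. This leaves a basic question: which rules can iterated dominance deliver to a planner who has no money and knows nothing about cardinal utilities?

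The question matters for three reasons. First, voting rules are ordinal, and a constitution cannot be tailored to the voters' attitudes to risk. Second, the available characterizations of rationalizable implementation use infinite mechanisms (Bergemann, Morris and Tercieux, 2011; Xiong, 2023), which Jackson (1992) criticized, or transfers (Chen, Kunimoto, Sun and Xiong, 2021). Third, the Abreu–Matsushima theorem is often read as saying that a small probability of error removes all restrictions. We show that this reading depends on the planner's cardinal information.

On the unrestricted domain, exact ordinal implementation leads back to dictatorship (Section 3). We therefore study virtual implementation, and we settle it for all efficient SCFs on all domains of strict rankings (Theorem 1). Two conditions are necessary and sufficient. *Clone independence* says that reordering outcomes inside blocks that everybody ranks consecutively does not change the winning block. *Veto consistency* says that disjoint coalitions cannot veto all outcomes between them. If both hold, the error can be made arbitrarily small. If either fails, every mechanism errs somewhere with probability at least $1/|Z|$, where $Z$ is the set of outcomes.

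Both conditions have precedents. The first is a fixed-agenda form of Tideman's (1987) axiom. Related conditions on majority tournaments govern sophisticated voting on agendas (Srivastava and Trick, 1996; Horan, 2012). The second belongs to the theory of effectivity functions (Moulin and Peleg, 1982), which Moulin (1983) connects to dominance solvable voting. Kunimoto and Serrano (2011) showed, under incomplete information, that identical preferences obstruct iterated dominance. Our necessity proof adapts the order-independence argument of Marx and Swinkels (1997). Our sufficiency proof borrows Abreu and Matsushima's device of splitting the decision into many pieces and punishing the first deviation. The new difficulty is that utility differences can be arbitrarily small and agents arbitrarily similar, so no fixed punishment works in all states.

Section 2 gives the model and Section 3 reviews earlier results. Section 4 states the characterization and applies it to voting rules. Sections 5 and 6 prove necessity and sufficiency, and Section 7 concludes.

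## 2 Model

The set of agents is $\mathcal I=\{1,\dots,n\}$ with $n\ge2$, and $Z$ is a finite set of at least two outcomes. An *ordinal state* $\theta=(\succ_i^\theta)_{i\in\mathcal I}$ is a profile of strict rankings of $Z$, and $\Theta^{\rm strict}$ is the set of all such profiles. An SCF is a map $f:\Theta\to Z$ on a nonempty domain $\Theta\subseteq\Theta^{\rm strict}$. It is *efficient* if at no $\theta$ do all agents prefer one and the same outcome to $f(\theta)$.

A utility function is a vector $u_i\in\mathbb R^Z$, and a lottery $y\in\Delta(Z)$ has expected utility $u_i\cdot y$. A profile $u$ *represents* $\theta$ if $z\succ_i^\theta z'$ implies $u_i(z)>u_i(z')$. It *weakly represents* $\theta$ if $z\succ_i^\theta z'$ implies $u_i(z)\ge u_i(z')$. A *cardinal state* is a profile that represents some $\theta\in\Theta$. As in Xiong (2025), the cardinal state is common knowledge among the agents.

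A *mechanism* $M=\langle S,g\rangle$ consists of a finite set $S=\times_iS_i$ and a map $g:S\to\Delta(Z)$. A strategy $s_i$ is *dominated on* a product set $W\subseteq S$ if some $s_i'\in S_i$ gives $i$ strictly higher utility against every $s_{-i}\in W_{-i}$. Iterated deletion of dominated strategies leaves the set $UD^\infty(M,u)$. If mixed strategies may also dominate, it leaves the set $R^\infty(M,u)$ of correlated rationalizable profiles. We have $\varnothing\ne R^\infty(M,u)\subseteq UD^\infty(M,u)$.

**Definition 1.** $M$ *$\varepsilon$-implements* $f$ in $UD^\infty$ if
$$g(s)(f(\theta))\ge1-\varepsilon$$
for every $\theta\in\Theta$, every $u$ representing $\theta$, and every $s\in UD^\infty(M,u)$. The SCF is *virtually $UD^\infty$-implementable* if such a mechanism exists for every $\varepsilon>0$. The definitions for $R^\infty$ are analogous.

The case $\varepsilon=0$ is Xiong's ordinal implementation problem. As in Bergemann and Morris (2009), surviving lotteries must all be close to the target but need not coincide.

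## 3 Review of earlier results

Suppose $f$ is surjective and $\Theta$ contains every state in which all agents have the same ranking. Börgers (1995) proves that exact implementation by a deterministic mechanism requires a dictator. Xiong (2025) proves that this remains true for stochastic mechanisms if $|Z|=2$, and that it fails on some domains if $|Z|\ge3$.

It does not fail on $\Theta^{\rm strict}$, by a standard monotonicity argument (compare Mezzetti and Renou, 2012). Under exact implementation every surviving profile is a Nash equilibrium, because best replies to it survive and yield the same outcome. Take representations of $\theta$ in which each $u_i$ tends to the indicator of $\{z:z\succ_i^\theta f(\theta)\}$. Some profile survives infinitely often along the sequence, so no unilateral deviation from it puts positive probability on an outcome that the deviator prefers to $f(\theta)$. This profile remains an equilibrium, and hence survives, at any state where the lower contour sets of $f(\theta)$ have weakly grown. Thus $f$ is Maskin monotonic. A surjective monotonic SCF on $\Theta^{\rm strict}$ with $|Z|\ge3$ is dictatorial (Muller and Satterthwaite, 1977).

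At the other extreme, Abreu and Matsushima (1992) virtually implement every SCF, given three or more agents, finitely many profiles of preferences over lotteries, and a weak domain restriction that permits individual punishments. Their theorem does not apply to Definition 1, where even one ordinal state has a non-compact continuum of representations.

## 4 Virtual $UD^\infty$-implementation

### 4.1 The characterization

A nonempty set $X\subseteq Z$ is a *clone set* at $\theta$ if every agent ranks its members consecutively. For a partition $P$ of $Z$, write $\theta\approx_P\theta'$ if the blocks of $P$ are clone sets at both states and each agent orders the blocks in the same way at both states.

**Definition 2.** $f$ is *clone independent* if $f(\theta)$ and $f(\theta')$ lie in the same block of $P$ whenever $\theta,\theta'\in\Theta$ and $\theta\approx_P\theta'$.

A set $Y\subseteq Z$ is a *top set* for an agent if she ranks every outcome in $Y$ above every outcome outside $Y$. A coalition $C\subseteq\mathcal I$ *vetoes* $Y$ if there is a state $\theta\in\Theta$ at which $Y$ is a top set for every agent outside $C$, and yet $f(\theta)\notin Y$. Coalitions may be empty. No coalition vetoes $Z$, and if $f$ is efficient, the empty coalition vetoes only the empty set.

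**Definition 3.** $f$ is *veto consistent* if $Y_1\cup\dots\cup Y_r\ne Z$ whenever pairwise disjoint coalitions $C_1,\dots,C_r$ veto $Y_1,\dots,Y_r$, respectively.

**Theorem 1.** *For any $\Theta\subseteq\Theta^{\rm strict}$ and any efficient $f:\Theta\to Z$, the following statements are equivalent:*

*(i) $f$ is virtually $UD^\infty$-implementable;*

*(ii) some mechanism $\varepsilon$-implements $f$ in $R^\infty$ for some $\varepsilon<1/|Z|$;*

*(iii) $f$ is clone independent and veto consistent.*

Statement (i) implies virtual $R^\infty$-implementability, which implies (ii). So the theorem also characterizes virtual rationalizable implementation. Section 5 proves (ii)$\Rightarrow$(iii) without using efficiency, and Section 6 proves (iii)$\Rightarrow$(i).

### 4.2 Voting rules

Call $C$ *decisive* for $Y$ if $f(\theta)\in Y$ whenever $Y$ is a top set for all members of $C$. Equivalently, $\mathcal I\setminus C$ does not veto $Y$.

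**Corollary 1.** *An efficient SCF on $\Theta^{\rm strict}$ is virtually $UD^\infty$-implementable if and only if it is clone independent and, for all $C$ and $Y$, either $C$ is decisive for $Y$ or $\mathcal I\setminus C$ is decisive for $Z\setminus Y$.*

**Proof of Corollary 1:** If neither is decisive, then $\mathcal I\setminus C$ vetoes $Y$ and $C$ vetoes $Z\setminus Y$, which violates veto consistency. Conversely, assume the stated dichotomy, and let disjoint coalitions $C_k$ veto sets $Y_k$. Each $C_k$ is then decisive for $Z\setminus Y_k$. At a state where each $C_k$ ranks $Y_k$ at the bottom, $f$ chooses an outcome outside every $Y_k$. ∎

*Borda and plurality.* Take seven agents and $P=\{\{a\},\{b,c\}\}$. With four rankings $abc$ and three rankings $bca$, the Borda winner is $b$. If the three switch to $cba$, it is $a$. With three rankings $abc$ and four rankings $bca$, the plurality winner is $b$. If two of the four switch to $cba$, it is $a$. Both rules violate clone independence. Section 5 shows that this forces an error of at least $1/2$, even on these two-state domains.

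*Instant runoff.* Repeatedly delete the remaining outcome with the fewest first places. In a tie, delete the one that agent 1 ranks lowest. This rule satisfies the conditions of Theorem 1.

- It is efficient, since an outcome is deleted before any outcome that Pareto dominates it.
- It is clone independent. When the last member of a block is deleted, that block has the fewest first places among the remaining blocks, and agent 1 ranks it lowest among the tied blocks. So the rankings of the blocks determine the order in which blocks disappear.
- It is veto consistent. Call a coalition *winning* if it has more than $n/2$ members, or exactly $n/2$ members including agent 1. If $Y\neq\varnothing$ is a top set for a winning coalition, the last remaining member of $Y$ is never deleted. So only winning coalitions veto nonempty sets, and any two winning coalitions intersect.

The restrictions in Theorem 1 turn out to be concentrated on few states.

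**Corollary 2.** *Let $|Z|\ge3$. Every efficient $f$ on $\Theta^{\rm strict}$ agrees with a virtually $UD^\infty$-implementable SCF on all but a fraction at most $2^{|Z|+1}e^{-n/18}$ of the states.*

**Proof of Corollary 2:** Call a state *generic* if its only clone sets are $Z$ and the singletons, and no winning coalition shares a top set other than $\varnothing$ and $Z$. Use $f$ at generic states and instant runoff elsewhere. The resulting SCF is efficient, and only winning coalitions veto nonempty sets. It is clone independent, because $\theta\approx_P\theta'$ with $\theta$ generic forces $P=\{Z\}$ or $\theta'=\theta$.

In a uniformly random ranking, a given set $X$ with $1<|X|<|Z|$ is consecutive with probability at most $2/3$. A given nonempty proper subset is a top set with probability at most $1/3$. By Hoeffding's inequality and a union bound, the fraction of non-generic states is at most $2^{|Z|}[(2/3)^n+e^{-n/18}]$. ∎

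Theorem 1 also covers rules that no deterministic game tree implements by backward induction. Let $\theta$ consist of three rankings $abc$, one $bac$, one $bca$ and two $cba$. Obtain $\theta'$ by changing one $abc$ to $bac$. Modify instant runoff so that $f(\theta)=b$ and $f(\theta')=a$. Neither state has a nontrivial clone set, and the only nontrivial top set of a majority is $\{a,b\}$, so Theorem 1 applies. In a game tree, however, the outcome at $\theta'$ is either $b$ or the outcome at $\theta$. This follows by induction on the tree: comparisons of $a$ with $c$ are unchanged, and an agent who prefers $z$ to $b$ at $\theta'$ ranks $z$ first at both states.

## 5 Necessity

Fix a mechanism $M$ and a utility profile $v$. A *reduction step* deletes from a product set $W$ one strategy $s_i$ for which some $\sigma_i\in\Delta(W_i\setminus\{s_i\})$ does at least as well against every $s_{-i}\in W_{-i}$. A *$v$-reduct* of $W$ is a set reached from $W$ by zero or more such steps. It is *irreducible* if no further step is possible.

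**Lemma 1.** *If $M$ $\varepsilon$-implements $f$ in $R^\infty$ and $v$ weakly represents $\theta\in\Theta$, then $S$ has a $v$-reduct on which $g(s)(f(\theta))\ge1-\varepsilon$.*

**Lemma 2.** *Let $\bar g$ be a function on $S$ such that, for every $i$, we have $v_i\cdot g(s)=v_i\cdot g(s')$ if and only if $\bar g(s)=\bar g(s')$. Then all irreducible $v$-reducts of $S$ have the same image under $\bar g$.*

We prove the lemmas in Sections 5.1 and 5.2.

**Proof of (ii)$\Rightarrow$(iii) in Theorem 1:** Let $M$ $\varepsilon$-implement $f$ in $R^\infty$ with $\varepsilon<1/|Z|$.

First, suppose $\theta\approx_P\theta'$. Let $\bar g(s)$ be the distribution that $g(s)$ induces on the blocks of $P$. Choose each $v_i$ constant on blocks and strictly ordering them as agent $i$ does. The possible block values form an open set. By avoiding finitely many hyperplanes, we can therefore also satisfy the hypothesis of Lemma 2.

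The profile $v$ weakly represents both states. Lemma 1 gives a reduct for each, and we reduce both until they are irreducible. By Lemma 2, one distribution on blocks gives probability at least $1-\varepsilon$ to the block of $f(\theta)$ and to the block of $f(\theta')$. Since $\varepsilon<1/2$, these blocks coincide.

Second, suppose $C$ vetoes $Y$, as witnessed by $\theta$. Let $v_i$ be the indicator of $Y$ for $i\notin C$, and let it represent $\succ_i^\theta$ for $i\in C$. Pick $s^*$ in the reduct given by Lemma 1. Along the reduction, the number
$$\max_{s_{-C}\in W_{-C}}g(s_C^*,s_{-C})(Y)$$
never falls. Indeed, if a maximizer uses the deleted strategy, some strategy in the support of the dominating mixture does at least as well. At the end the number is at most $\varepsilon$. Hence
$$g(s_C^*,s_{-C})(Y)\le\varepsilon\quad\text{for all }s_{-C}\in S_{-C}.\tag{1}$$

Now suppose disjoint coalitions $C_k$ veto sets $Y_k$ that cover $Z$. We may assume there are at most $|Z|$ sets. Let each $C_k$ play its profile from (1). The resulting lottery has total mass at most $|Z|\varepsilon<1$, a contradiction. ∎

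### 5.1 Proof of Lemma 1

Let $u$ represent $\theta$. Then $u^q=v+u/q$ represents $\theta$ for each positive integer $q$. By order independence of strict dominance in finite games, $R^\infty(M,u^q)$ is reached by deleting one strategy at a time, each strictly dominated by a mixture of other remaining strategies. There are finitely many deletion sequences, so along a subsequence of $q$ the deletion sequence is constant and the dominating mixtures converge. In the limit, every deletion is a reduction step at $v$. ∎

### 5.2 Proof of Lemma 2

This is a version of the order-independence results of Marx and Swinkels (1997), and the method follows Apt (2004). We prove the claim for every nonempty product set $W$, by induction on $\sum_i|W_i|$. It suffices to compare two first steps, deleting $s$ and $t$. By induction, each of $W-s$ and $W-t$ has a unique final image. These images agree if the two sets have a common reduct.

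If $s$ and $t$ belong to different agents, $W-s-t$ is a common reduct. Otherwise both belong to some agent $i$. Identify her strategies with their payoff vectors on $W_{-i}$, and write
$$s\le at+(1-a)\sigma,\qquad t\le bs+(1-b)\tau,$$
where $a,b\in[0,1]$ and the mixtures $\sigma,\tau$ use neither $s$ nor $t$. Terms with zero weight are omitted.

If $ab<1$, substitution gives $(1-ab)s\le a(1-b)\tau+(1-a)\sigma$, and the weights on the right sum to $1-ab$. The same argument applies to $t$, so $W-s-t$ is again a common reduct.

If $ab=1$, then $s$ and $t$ give $i$ equal payoffs on $W_{-i}$. They therefore give the same value of $\bar g$ and the same payoffs to everybody. So $W-s$ and $W-t$ differ only in the name of one strategy, and their final images agree. ∎

## 6 Sufficiency

The proof is by induction on $|Z|$. Where all agents are nearly indifferent within a clone set, we decide within that set by a separate mechanism. A small probability of outcomes outside the set then acts as an overwhelming fine, which can be imposed jointly on any two agents whose interests are not opposite. We build such fines into the induction hypothesis.

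Let $G$ be a graph on $\mathcal I$, and call its connected components *camps*. A *$G$-mechanism* is a mechanism together with a *joint fine* $c_{ij}(s_i,s_j)\in\{0,1,2,\dots\}$ for each edge $ij$. In a $G$-mechanism, $s_i'$ *dominates* $s_i$ on $W$ if, against every $s_{-i}\in W_{-i}$, switching from $s_i$ to $s_i'$

- raises no fine on an edge at $i$, and
- either lowers one such fine or strictly raises $u_i\cdot g$.

Iterated deletion again defines $UD^\infty(M,u)$. This set is nonempty, because a reply that first minimizes the agent's total fine and then maximizes her utility is undominated. Domination on a set implies domination on its subsets. Hence $UD^\infty(M,u)$ is the largest product set $W$ containing no strategy dominated on $W$, which is Xiong's (2025) *non-domination property*. For $u$ representing $\theta$, put
$$\operatorname{err}(M,u)=\max_{s\in UD^\infty(M,u)}\big[1-g(s)(f(\theta))\big].$$
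Call $f$ *$G$-consistent* if Definition 3 holds for coalitions that are unions of camps.

**Theorem 2.** *If $f$ is efficient, clone independent and $G$-consistent, then for every $\varepsilon>0$ some $G$-mechanism has error at most $\varepsilon$ at every cardinal state.*

When $G$ has no edges, there are no fines, and Theorem 2 is the implication (iii)$\Rightarrow$(i). For the rest of this section, $f$ satisfies the hypotheses of Theorem 2. We need four tools.

**Components.** Suppose each strategy in $M$ includes a strategy in $M'$. Call $M'$ a *component* of $M$ if, up to terms that do not depend on the play in $M'$, the fines of $M$ equal those of $M'$ and $g=\lambda g'$. Here $\lambda>0$ may depend on the other coordinates, but not on the play in $M'$. In this case
$$UD^\infty(M,u)\text{ projects into }UD^\infty(M',u).\tag{2}$$
Indeed, a domination on the projection lifts to $M$ by changing that coordinate alone. So the projection has the non-domination property.

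**Limits of cardinal states.** Let $E=\{w\in\mathbb R^Z:\sum_zw(z)=0\}$. Normalize all utility functions to be Euclidean unit vectors in $E$, so that expected utilities lie in $[-1,1]$. Let $K$ be the set of pairs $(\theta,v)$ in which $\theta\in\Theta$ and $v$ is a normalized weak representation of $\theta$. With the discrete topology on $\Theta$, this is a compact metric space. We regard cardinal states as points of $K$.

We say that $f$ is *implementable near* a compact set $F\subseteq K$ if, for every $\varepsilon>0$, some $G$-mechanism has error at most $\varepsilon$ at all cardinal states in some neighborhood of $F$. The neighborhood may depend on $\varepsilon$.

**Types.** At $(\theta,v)\in K$, call a clone set *flat* if every $v_i$ is constant on it. Singletons are flat, and the union of two intersecting flat clone sets is a flat clone set. So the maximal flat clone sets partition $Z$. None equals $Z$, since $v_i$ is not constant. The *type* of $(\theta,v)$ records:

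1. this partition, and each agent's ranking of its blocks;
2. the weak order on $Z$ induced by each $v_i$, the pairs with $v_i=v_j$, and the pairs with $v_i=-v_j$;
3. the first profile $(p_i)$, in a fixed enumeration of the profiles of rational vectors in the unit ball of $E$, such that for all $i,j$,
$$
\begin{aligned}
p_i&=p_j&&\text{if }v_i=v_j,\\
v_i\cdot(p_i-p_j)&>0&&\text{if }v_i\ne v_j,\\
v_i\cdot(p_i+p_j)&>0&&\text{if }v_i\ne-v_j.
\end{aligned}\tag{3}
$$

Such a profile exists, because $p=v$ satisfies (3) and the inequalities are strict. Taking $j=i$ gives $v_i\cdot p_i>0$. There are countably many types, and the points of each type form a Borel set. A *cell* is a nonempty compact set of points of one type. By clone independence, $f(\theta)$ lies in the same block throughout a cell.

**Signals.** For $t,t':\Theta\to Z$, let $(t\vee_it')(\theta)$ be the outcome that $i$ prefers among $t(\theta)$ and $t'(\theta)$. Let $\mathcal T$ be the finite set of functions generated from the constants by these operations.

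Given $(\theta,v)\in K$, take the vector $(v_i(t(\theta)))_{t\in\mathcal T}$ and subtract its mean from every coordinate. The result has norm at least one, as its coordinates at the constant functions show. Let $\varphi_i(\theta,v)$ be this vector scaled to unit length. The *signal* $\varphi=(\varphi_i)_{i\in\mathcal I}$ is continuous on $K$.

**Lemma 3.** *Suppose that, for every Borel probability measure $\mu$ on $K$ and every $\varepsilon>0$, $f$ is implementable near some compact $F$ with $\mu(F)\ge1-\varepsilon$. Then $f$ is implementable near $K$.*

**Lemma 4.** *If Theorem 2 holds for smaller outcome sets, then $f$ is implementable near every cell.*

**Lemma 5.** *Every $t\in\mathcal T$ is virtually $UD^\infty$-implementable without fines. Points of $K$ with the same signal have the same type.*

**Lemma 6.** *If $f$ is implementable near each of the cells $F_1,\dots,F_r$, and these have distinct types, then $f$ is implementable near their union.*

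The proofs are in Sections 6.1–6.4.

**Proof of Theorem 2:** Use induction on $|Z|$, for all domains and graphs at once. The case $|Z|=1$ is trivial. Given $\mu$ and $\varepsilon$, countable additivity and inner regularity provide finitely many cells of distinct types with total measure at least $1-\varepsilon$. By Lemmas 4 and 6, $f$ is implementable near their union. By Lemma 3, it is implementable near $K$, which contains every cardinal state. ∎

### 6.1 Proof of Lemma 3

Let $\mathcal H$ be the set of continuous functions $h:K\to\mathbb R$ such that some $G$-mechanism has error at most $h$ at every cardinal state. This set is convex. To see this, let the agents play two mechanisms at once, take a weighted average of the outcomes, add the fines, and apply (2).

Fix $\varepsilon\in(0,1)$, and suppose $\mathcal H$ misses the open convex set $\{h:\max h<3\varepsilon\}$. By the Hahn–Banach and Riesz theorems, a nonzero signed measure separates the two sets. The second set is closed under subtracting nonnegative functions, so the measure can be taken to be a probability measure $\mu$. Then $\int h\,d\mu\ge3\varepsilon$ for all $h\in\mathcal H$.

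By hypothesis, some mechanism has error at most $\varepsilon$ on an open neighborhood $O$ of a compact $F$ with $\mu(F)\ge1-\varepsilon$. Take a continuous $h:K\to[\varepsilon,1]$ that equals $\varepsilon$ on $F$ and $1$ outside $O$. Then $h\in\mathcal H$ and $\int h\,d\mu\le2\varepsilon$, a contradiction. So some mechanism has error below $3\varepsilon$ everywhere. ∎

### 6.2 Proof of Lemma 4

Let $F$ be a cell with partition $P$ and vectors $(p_i)$. Let $\Theta_F$ be its set of ordinal states, and let $X\subsetneq Z$ be the block containing $f(\Theta_F)$. If $|X|=1$, a constant mechanism works near $F$. Assume $|X|\ge2$.

Define $f'(\theta|_X)=f(\theta)$ for $\theta\in\Theta_F$. If $\theta|_X\approx_Q\theta'|_X$ for a partition $Q$ of $X$, then $\theta$ and $\theta'$ are equivalent for the partition $(P\setminus\{X\})\cup Q$. Taking $Q$ to consist of singletons shows that $f'$ is well defined. General $Q$ shows that $f'$ is clone independent. It is also efficient.

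Obtain $G'$ from $G$ by adding all edges $ij$ with $v_i\ne-v_j$ on $F$. We claim that $f'$ is $G'$-consistent. By efficiency, a violation requires two disjoint nonempty unions of $G'$-camps. Agents in different $G'$-camps have opposite utilities. So there are then exactly two camps, $C$ and $\mathcal I\setminus C$, and each has a common utility function.

In that case the blocks of $P$ are the level sets of this function. We can therefore partition $Z$ as $A\cup X\cup B$, where $C$ ranks $A\succ X\succ B$ and the other agents rank $B\succ X\succ A$ throughout $\Theta_F$. Suppose that, for $f'$, coalition $\mathcal I\setminus C$ vetoes $Y$ and $C$ vetoes $Y'$, with $Y\cup Y'=X$. Then, for $f$, they veto $A\cup Y$ and $B\cup Y'$, which cover $Z$. Both coalitions are unions of $G$-camps, so this contradicts $G$-consistency. The claim follows.

Fix $\varepsilon\in(0,1)$. By induction, some $G'$-mechanism $M'$ on $X$ has error at most $\varepsilon$ for $f'$ at all cardinal states. Let $g'$ and $c_{ij}$ be its outcome function and fines. Define a $G$-mechanism $M$ with the same strategies, the same fines on edges of $G$, and
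$$g=(1-\varepsilon)g'+\varepsilon\Big(\mathrm{UNIF}-\lambda\sum_{ij\in G'\setminus G}c_{ij}\,(p_i+p_j)\Big).$$
Here $\mathrm{UNIF}$ is the uniform lottery on $Z$, and $\lambda>0$ is small enough for the bracket to be a lottery.

By (3), compactness and the flatness of $X$, there are $\gamma>0$ and a neighborhood of $F$ on which $\theta\in\Theta_F$ and
$$u_i\cdot(p_i+p_j)>\gamma\ \text{ for }ij\in G'\setminus G,\qquad |u_i(x)-u_i(x')|<\varepsilon\lambda\gamma\ \text{ for all }i\text{ and }x,x'\in X.$$

At a cardinal state in this neighborhood, every domination in $M'$ is a domination in $M$. To check this, fix the opponents' strategies. The switch raises no fine at $i$ and changes no other fine. If it lowers a fine on an edge of $G$, there is nothing more to show. If it lowers a fine on a new edge, $i$ gains at least $\varepsilon\lambda\gamma$, which exceeds any loss through $g'$. Otherwise all fines are unchanged and $u_i\cdot g'$ rises.

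Hence $UD^\infty(M,u)\subseteq UD^\infty(M',u|_X)$, and $\operatorname{err}(M,u)\le2\varepsilon$. ∎

### 6.3 Proof of Lemma 5

The first claim uses the link between backward induction and iterated dominance (compare Glazer and Rubinstein, 1996). An expression for $t$ is a finite binary game tree with backward-induction outcome $t(\theta)$. Let each agent choose a move at each of her nodes. Start play at the root with probability $1-\eta$, and at a uniformly random node with probability $\eta>0$.

We claim that, in surviving profiles, play from any node yields that node's backward-induction outcome. Suppose this holds at both children of a node. If their outcomes coincide, it holds at the node. Otherwise, changing the move at the node from the worse child to the better one strictly benefits its owner, since the node is reached with positive probability. The claim follows by induction, and the error is at most $\eta$.

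For the second claim, let $(\theta,v)$ and $(\theta',v')$ have the same signal. Then $v_i(t(\theta))=a_iv_i'(t(\theta'))+b_i$ for all $t\in\mathcal T$, with $a_i>0$. The constant functions and the normalization give $a_i=1$ and $b_i=0$. So $v=v'$, and $v_i(t(\theta))=v_i(t(\theta'))$ for all $i$ and $t$.

Let $Q$ be the finest partition of $Z$ in which $t(\theta)$ and $t(\theta')$ share a block for every $t\in\mathcal T$. Each $v_i$ is constant on its blocks. If agent $i$ orders $x$ and $y$ differently at the two states, the function $x\vee_iy$ puts them in one block. So comparisons across blocks agree at the two states.

Next, let $z$ lie outside the block of $t(\theta)$ and $t(\theta')$. If $i$ ranked $z$ between these two outcomes, then $t\vee_iz$ would equal $z$ at one state and lie in that block at the other. This contradicts the definition of $Q$. Any two members of a block are linked by a chain of such pairs, so $i$ ranks $z$ on the same side of the whole block. Thus $\theta\approx_Q\theta'$, and the blocks of $Q$ are flat clone sets.

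A maximal flat clone set at either point is therefore a union of blocks of $Q$, and so it is a flat clone set at the other point. The two points thus have the same partition and the same rankings of its blocks. The rest of the type depends only on $v$. ∎

### 6.4 Proof of Lemma 6

The agents will reveal the cell through their reports, and then select that cell's mechanism in many copies of a stage game. The reports affect only small incentive terms, so they can be elicited at low stakes.

**Teams.** In cell $k$, call a camp *united* if its members have the same $v_i$, and *divided* otherwise. A *team* is the union of all united camps that share a given utility function. For a team $T$ and $i\in T$, let
$$Y_k(T)=\{z:v_i(z)>v_i(f(\theta))\}.$$
These objects are the same at all points of $F_k$. The coalition $\mathcal I\setminus T$ is a union of camps, and it vetoes $Y_k(T)$. If $T=\mathcal I$, efficiency gives $Y_k(T)=\varnothing$.

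Let $p_i^k$ be the vectors of cell $k$, and let $p_C^k$ be their average over a camp $C$. For the edges of $C$, choose vectors $w_{ij}^k=-w_{ji}^k\in E$ such that
$$\sum_{j:\,ij\in G}w_{ij}^k=p_i^k-p_C^k\quad\text{for all }i\in C.\tag{4}$$
The right-hand sides sum to zero, so (4) can be solved along a spanning tree of $C$. For united camps take $w_{ij}^k=0$.

By (3) and compactness, there is $\gamma\in(0,1)$ such that, on each $F_k$,
$$
\begin{aligned}
v_i\cdot p_i^k&>\gamma,\\
v_i\cdot(p_i^k-p_j^k)&>\gamma&&\text{if }p_i^k\ne p_j^k,\\
v_i\cdot(p_i^k-p_C^k)&>\gamma&&\text{if }i\text{ belongs to a divided camp }C.
\end{aligned}\tag{5}
$$

**The stage game.** Encode $1,\dots,r$ by distinct binary words of a common positive length. The camps move in a fixed order, and each publicly announces a word of that length, one digit at a time. Let $m$ be the number of decision nodes, and let $C(\nu)$ be the camp that owns node $\nu$.

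If all camps announce the same $k\in\{1,\dots,r\}$, the outcome is that of a mechanism $M_k$ chosen below. At any other terminal history, consider all pairs $(k,T)$ such that $T$ is a team of cell $k$ and every camp outside $T$ has announced $k$. Two distinct pairs cannot have the same $k$, for then all camps would have announced $k$. So the coalitions $\mathcal I\setminus T$ in distinct pairs are disjoint. By $G$-consistency, some outcome lies outside all the corresponding sets $Y_k(T)$. Assign such an outcome to this history.

The *$k$-path* is the play in which all camps announce $k$. In cell $k$, call a node *free* if it is off the $k$-path and its owner is in the same team as the camp that first left that path. All other nodes are *bound*. In particular, all nodes of divided camps are bound. The *correct* move at a bound node is the corresponding digit of $k$. Put $\sigma_\nu^k=1$ if this digit is $1$, and $\sigma_\nu^k=-1$ otherwise.

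**Reports.** By Lemma 5, the compact sets $\varphi(F_k)$ are disjoint. Choose $\rho>0$ so that they are more than $4\rho$ apart in the norm $\max_i\|x_i\|$. Let $D$ be a finite $\rho/2$-dense subset of the set of unit vectors in $\mathbb R^{\mathcal T}$ with zero coordinate sum. For $x\in D^n$, let $k(x)$ be the index of a set $\varphi(F_k)$ nearest to $x$.

**Parameters.** Fix $\varepsilon\in(0,1/3)$, and let $\Lambda=2+\max_k\sum_{ij\in G}\|w_{ij}^k\|$. Choose $\beta>0$, integers $L$ and $J$, and $\eta>0$, in this order, so that
$$\beta<\min\Big\{\frac1{\Lambda|Z|},\frac{\rho^2}{16n|\mathcal T|\Lambda}\Big\},\qquad L>\frac{2m^2}{\varepsilon\beta\gamma},$$
$$J>\frac{2Lm}{\varepsilon\beta\gamma},\qquad \eta<\min\Big\{\frac{\rho^2}{32|\mathcal T|},\frac{\varepsilon\beta\gamma}{3m}\Big\}.$$
Let $M_k$ be a $G$-mechanism with error at most $\eta$ near $F_k$. Let $M_t$ be a mechanism without fines that $\eta$-implements $t\in\mathcal T$. Denote their outcomes by $g_k$ and $g_t$.

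**The mechanism.** Agent $i$ chooses:

- a strategy in every $M_k$ and every $M_t$;
- a report $x_i\in D$;
- an integer $a_i^{l\nu}\in\{0,\dots,J\}$ for each copy $l\in\{1,\dots,L\}$ of the stage game and each node $\nu$ of her camp.

The fine on an edge $ij$ is the sum of its fines in the mechanisms $M_k$, plus
$$\sum_{l,\nu}\max\{|a_i^{l\nu}-a_j^{l\nu}|-1,\,0\}.\tag{6}$$
Moves at all nodes of all copies are drawn independently. The move at $(l,\nu)$ is $1$ with probability equal to the average of $a_i^{l\nu}/J$ over $i\in C(\nu)$. Let $y_l$ be the resulting outcome of copy $l$.

Let $k=k(x)$. A *mistake* is an incorrect move at a bound node, whether or not the node is reached. Let $d_1$ be the average of $-p_{C(\nu)}^k$ over the mistakes in the first copy that contains a mistake, with $d_1=0$ if there are none. Let
$$d_2=-\frac1{Lm}\sum_{\text{mistakes }(l,\nu)}p_{C(\nu)}^k,$$
$$d_3=\frac1{Lm}\sum_l\sum_{\nu\text{ bound}}\sigma_\nu^k\sum_{\text{edges }ij\text{ of }C(\nu)}\operatorname{sgn}(a_i^{l\nu}-a_j^{l\nu})\,w_{ij}^k.$$
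Each edge is counted once, and its term does not depend on its orientation. The outcome $g$ is the expectation of
$$\frac{1-3\varepsilon}{L}\sum_ly_l+\frac\varepsilon r\sum_{k'=1}^rg_{k'}+\varepsilon\sum_{i,t}\frac{1+x_i(t)/2}{n|\mathcal T|}\,g_t+\varepsilon\big(\mathrm{UNIF}+\beta(d_1+d_2+d_3)\big).\tag{7}$$
This is a lottery, because $d_1+d_2+d_3$ lies in $E$ and has norm at most $\Lambda$.

Fix $k$. There is a neighborhood of $F_k$ in which every cardinal state $(\theta,u)$ satisfies (5) with $u$ in place of $v$, has a signal within $\rho$ of $\varphi(F_k)$, has $\operatorname{err}(M_k,u)\le\eta$, and satisfies
$$u_i(z)<u_i(f(\theta))+\eta\quad\text{for every team }T,\ i\in T,\ z\notin Y_k(T).\tag{8}$$
Fix such a state, let $W=UD^\infty(M,u)$, and drop the superscript $k$.

**Step 1: the components.** Every $M_{k'}$ and every $M_t$ is a component of $M$. By (2), throughout $W$,
$$u_i\cdot g_k\ge u_i(f(\theta))-2\eta,\qquad |u_i\cdot g_t-u_i(t(\theta))|\le2\eta.\tag{9}$$

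**Step 2: $k(x)=k$ on $W$.** Suppose a strategy in $W_i$ has $\|x_i-\varphi_i(\theta,u)\|>\rho$. Replace $x_i$ by some $x_i'\in D$ within $\rho/2$ of $\varphi_i(\theta,u)$. All three are unit vectors, so $(x_i'-x_i)\cdot\varphi_i(\theta,u)\ge3\rho^2/8$. By (9) and the definition of the signal, $i$'s utility from the third term of (7) rises by at least
$$\frac{\varepsilon}{2n|\mathcal T|}\Big(\frac{3\rho^2}8-4\eta|\mathcal T|\Big)>\frac{\varepsilon\rho^2}{8n|\mathcal T|}.$$
Her utility from the last term falls by at most $2\varepsilon\beta\Lambda$, which is smaller. The other terms and the fines do not change. So the strategy is dominated on $W$, a contradiction. Hence $x$ is within $2\rho$ of $\varphi(F_k)$, and $k(x)=k$.

Steps 3 and 4 show that no mistakes occur on $W$, using the following deviation. Fix a bound node $\nu$ in copy $l$. Assume its correct move is $1$; otherwise replace each integer $a$ by $J-a$. Let $a$ be the lowest integer that any member of $C(\nu)$ uses at $(l,\nu)$ in $W$. Suppose $a<J$, and let $s_i\in W_i$ use it. Obtain $s_i'$ by raising this integer to $a+1$.

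Against $W_{-i}$, all neighbors of $i$ choose at least $a$. By (6), the switch raises no fine, and it lowers a fine if some neighbor chooses at least $a+2$. We show that $s_i'$ dominates $s_i$ on $W$. This contradiction gives $a=J$, so the move is correct with probability one.

**Step 3: divided camps make no mistakes.** Let $C(\nu)$ be divided. We need only consider profiles in which every neighbor of $i$ chooses $a$ or $a+1$. The switch then raises $\operatorname{sgn}(a_i^{l\nu}-a_j^{l\nu})$ by one for every neighbor $j$. By (4) and (5), $i$ gains more than $\varepsilon\beta\gamma/(Lm)$ through $d_3$.

The probability of the move changes by at most $1/J$. Changing the realized move changes her utility through $y_l$, $d_1$ and $d_2$ by at most $2(1-3\varepsilon)+4\varepsilon\beta\le2$. So she loses at most $2/J$, which is less than her gain.

**Step 4: united camps make no mistakes.** Treat the copies in increasing order. Within a copy, treat the bound nodes of united camps in decreasing order of depth. Consider $(l,\nu)$, and assume that no mistakes occur at the nodes already treated. Let $T$ be the team containing $C(\nu)$.

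The switch leaves $d_3$ unchanged and raises the probability of the correct move at $(l,\nu)$. It therefore suffices to fix all other realized moves and show that $i$ strictly prefers the correct move. Correcting the move gains her more than $\varepsilon\beta\gamma/(Lm)$ through $d_2$.

Let $N$ be the set of mistakes in copy $l$ before the correction, so $\nu\in N$. Earlier copies contain no mistakes, and by Step 3 all mistakes belong to united camps. For a node $\nu'$ of a united camp, put $\delta_{\nu'}=u_i\cdot(p_i-p_{C(\nu')})$. By (3) and (5), $\delta_{\nu'}=0$ if $C(\nu')\subseteq T$, and $\delta_{\nu'}>\gamma$ otherwise. Before the correction,
$$u_i\cdot d_1=-u_i\cdot p_i+\frac1{|N|}\sum_{\nu'\in N}\delta_{\nu'}.$$

*Case (1): $N$ contains a node of another team.* The correction removes a zero from this average, whose terms sum to more than $\gamma$. So $i$ gains at least $\varepsilon\beta\gamma/m^2$ through $d_1$. She loses at most $2/L$ through $y_l$, which is less.

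*Case (2): all nodes in $N$ belong to $T$.* Before the correction, $u_i\cdot d_1=-u_i\cdot p_i$. Afterwards it is at least as large, because every $\delta_{\nu'}$ is nonnegative and $u_i\cdot p_i>0$. If $\nu$ is not reached, $y_l$ is unchanged, and we are done.

Suppose $\nu$ is reached. Then it is on the $k$-path. Otherwise the first departure from that path would be a mistake, hence a move of $T$, and $\nu$ would be free. With the correct move at $\nu$, play follows the $k$-path to its end, since all deeper nodes on that path are played correctly. Then $y_l=g_k$.

With the incorrect move, $T$ is the first to leave the $k$-path. All later nodes of camps outside $T$ are therefore bound. None of them is in $N$, so every camp outside $T$ announces $k$. If $T\ne\mathcal I$, the announcements are not unanimous, and the outcome lies outside $Y_k(T)$ by construction. If $T=\mathcal I$, then $Y_k(T)$ is empty. In both cases (8) gives $u_i\cdot y_l<u_i(f(\theta))+\eta$.

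By (9), the correction thus costs $i$ at most $3\eta/L$ through $y_l$. This is less than her gain through $d_2$, which completes Step 4.

Throughout $W$, every copy now follows the $k$-path. By (7), $f(\theta)$ has probability at least $(1-3\varepsilon)(1-\eta)\ge1-4\varepsilon$. The same mechanism achieves this near each $F_k$, and $\varepsilon$ was arbitrary. ∎

## 7 Conclusion

A planner who has lotteries, but no money and no cardinal information, stands between Börgers's impossibility and Abreu and Matsushima's permissive theorem. Among efficient rules, she can virtually implement exactly those that are clone independent and veto consistent. Clone independence, which was proposed to protect elections against strategic nomination, is thus also forced by the voters' own rationality when the set of candidates is fixed.

Several questions remain open. First, both conditions are necessary for all SCFs, but we prove sufficiency only for efficient ones, and we do not characterize exact ordinal implementation on restricted domains. Second, Lemma 3 gives no bound on the size of the mechanism or on the number of rounds of deletion. Third, our construction uses the agents' common knowledge of cardinal utilities. It would be valuable to know which rules remain implementable when only the rankings are commonly known.
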